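\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}

\begin{document}

\title{Optimal Contracts for Information Acquisition, via One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We revisit the problem of paying an agent, as cheaply as possible and under limited liability, to acquire a costly private signal.
  Papireddygari and Waggoner showed that a menu of scaled indicator contracts, whose value function is a pointed polyhedral cone, is optimal for every prior and every finite number of outcomes.
  Their proof passes through a second optimization problem, a bijection between feasible sets, and a geometric decomposition of the prior.
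  We prove the full theorem in a few lines, using only the fact that a posterior is at most the prior times their largest ratio.
  The equality case describes all optimal menus.
\end{abstract}

\section{Introduction}
A principal who buys a forecast usually cannot see whether any research went into it.
The principal can only compare the forecast with what later happens, and must choose payments so that research is in the agent's own interest.
This paper concerns the following version of the problem, which \citet{pw} call \emph{Information Acquisition (IA)}:
\begin{enumerate}
  \item The principal posts a menu of contracts, each specifying a payment for every outcome.
  \item The agent may secretly pay a cost $\kappa$ to see a signal about the outcome.
  \item The agent picks one contract.
  \item The outcome becomes public and the contract is paid.
\end{enumerate}
Payments must be nonnegative (\emph{limited liability}).
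The principal wants the cheapest menu under which the agent is willing to buy the signal.

\paragraph{Example.}
A lender (principal) consults an analyst (agent) about a loan that defaults with probability $0.2$.
An audit costs the analyst $5$ and moves this probability to $0.1$ or to $0.3$, with equal chance.
The lender offers two contracts: one pays $20$ upon repayment, and the other pays $80$ upon default.
Without the audit, each is worth $16$.
With it, the analyst expects $\frac12\cdot 18+\frac12\cdot 24=21$, which just covers the cost.
The theorem below shows that no cheaper menu works.

\subsection{Our results}
\paragraph{Information acquisition.}
We give a direct, self-contained proof of the main result of \citet[Theorem~1]{pw}, the closed-form solution to IA (Section~\ref{sec:IA}).
The idea is to bound what the \emph{uninformed} agent earns.
With nonnegative payments, the signal can multiply the agent's earnings by at most a factor $r$ that does not depend on the menu.
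It must also raise them by at least $\kappa$.
So the uninformed agent earns at least $\kappa/(r-1)$, and the informed agent earns at least $\kappa$ more than that.
Indicator contracts achieve exactly these amounts.
The same argument identifies every optimal menu.

\paragraph{The general problem.}
The same authors also give a polynomial-time algorithm for the case where the agent takes a hidden action after the signal.
For completeness, Section~\ref{sec:general} derives it by a standard argument.
Section~\ref{sec:IA} does not rely on this.

\subsection{Related work}
\paragraph{The original proof.}
The only earlier proof of the theorem that we know of is that of \citet{pw}.
It introduces an auxiliary maximization program and shows that a solution-dependent rescaling is a well-defined bijection between the two feasible sets (their Lemma~1) that preserves optimality (their Lemma~2).
It then solves the auxiliary program (their Theorem~2), using a lemma that writes the prior as a mixture of a given belief and all but one corner of the simplex (their Appendix~A.1).
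Our proof needs no auxiliary program, bijection, mixture, or subgradients.
The optimal menu is theirs, and the two proofs have a common ingredient.
Our inequality~\eqref{eqn:dominate} is what makes their mixture weights nonnegative, and our bound~\eqref{eqn:contract} is an unnormalized form of the pointwise comparison in their Theorem~2.
What we add is the observation that this bound, placed next to the incentive constraint, solves the original problem at once.

\paragraph{Likelihood ratios and information leakage.}
The bound by the factor $r$ is also known in computer security.
There it is the ``Miracle'' theorem of \citet{alvim2012}, stated for nonnegative gain functions rather than menus, and \citet{alvim2014} show that gains reciprocal to the prior attain it.
By Bayes' rule, the factor $r$ defined below equals $\sum_\sigma\max_\omega\Pr[\text{signal }\sigma\mid\text{outcome }\omega]$, whose logarithm is the maximal leakage of \citet{issa}.
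We claim no novelty for this bound, and we include its one-line proof.
In contract theory, it is likewise familiar that with two actions one should pay only on an outcome of highest likelihood ratio (see e.g.\ \citet{dutting}).

\paragraph{Other models of information acquisition.}
\citet{li} and \citet{chen} maximize the agent's gain from a signal when scores are bounded, and \citet{liu} extend the model of the former to risk-averse agents.
The betting mechanisms of \citet{li} offer all permitted contracts whose value under the prior is below a threshold; a similar threshold appears in our Corollary~\ref{cor:all}.
\citet{whitmeyer} and \citet{sharma} minimize payments when the agent can choose among many signals.

\section{Preliminaries} \label{sec:prelim}
\paragraph{Information structure.}
Let $\Omega$ be a finite set of outcomes and $\Delta_\Omega$ the set of distributions on it.
The signal $S$ has distribution $q$ on a finite set $\Sigma$.
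After seeing $S=\sigma$, the agent holds the posterior $p_\sigma\in\Delta_\Omega$.
The prior is $p_0=\E p_S$; all expectations are over $S\sim q$.
We discard signal realizations and outcomes of probability zero, so $q$ and $p_0$ have full support.

\paragraph{Contracts and limited liability.}
A \emph{contract} is a vector $t\in\reals^\Omega$, worth $t\cdot p$ to an agent with belief $p$.
A \emph{menu} is a set $T$ of contracts, possibly infinite, with \emph{value function}
\[ G(p)=\max_{t\in T}\; t\cdot p . \]
So that the agent has a best choice, the maximum is required to exist at $p_0$ and at each $p_\sigma$.
\emph{Limited liability} means $T\subseteq\reals_{\geq0}^\Omega$.
We write $\delta_\omega$ for the indicator vector of $\omega$.

\paragraph{Menus and scoring rules.}
Following \citet{savage}, \citet{pw} present a menu as a proper scoring rule.
This is a convex function $G$ together with a chosen \emph{subtangent} at each belief $p$, that is, a contract $t_p$ with $t_p\cdot p=G(p)$ and $t_p\cdot p'\leq G(p')$ for all $p'$.
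Limited liability is imposed on the chosen subtangents.
The two descriptions are interchangeable.
Such a $G$ is by definition the value function of the menu $\{t_p\}$.
Conversely, a value function is convex, being a maximum of linear functions, and a best contract at $p$ is a subtangent there.

\section{Information Acquisition} \label{sec:IA}
\subsection{Model and optimization problem}
The agent's expected utility is $G(p_0)$ without the signal and $\E G(p_S)-\kappa$ with it.
The principal's \emph{minimum payment problem} is therefore
\begin{equation} \tag{P1} \label{prog:IA}
  \min_{T\subseteq\reals_{\geq0}^\Omega}\ \E G(p_S)
  \qquad\text{s.t.}\qquad
  \E G(p_S)\geq G(p_0)+\kappa .
\end{equation}
This is Program (P1) of \citet{pw}, written in terms of menus.
As $G(p_0)\geq0$, the constraint also makes the agent willing to participate.

\begin{definition}[Nontrivial setting]
  We call the setting \emph{nontrivial} when $\kappa>0$ and some posterior $p_\sigma$ differs from $p_0$.
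\end{definition}

\subsection{Results}
\begin{definition}[Pointed polyhedral cone]
  A \emph{pointed polyhedral cone (PPC) at $p_0$} is a maximum of finitely many affine functions that all agree at $p_0$.
\end{definition}

\begin{theorem}[\citealp{pw}] \label{thm:main}
  In a nontrivial IA setting, let
  \[ L(p)=\max_{\omega\in\Omega}\frac{p(\omega)}{p_0(\omega)}, \qquad r=\E L(p_S), \qquad \alpha=\frac{\kappa}{r-1}. \]
  Then $r>1$, and the menu $T^*=\{\alpha\,\delta_\omega/p_0(\omega):\omega\in\Omega\}$ is optimal for \eqref{prog:IA}, with expected payment $\alpha+\kappa$.
  Its value function is $G^*=\alpha L$, a PPC at $p_0$.
  In particular, the solution depends on the setting only through $p_0$, $\kappa$, and $r$.
\end{theorem}

\begin{proof}
  By the definition of $L$,
  \begin{equation} \label{eqn:dominate}
    p_\sigma\leq L(p_\sigma)\,p_0 \qquad\text{in every coordinate.}
  \end{equation}
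  Summing the coordinates gives $L(p_\sigma)\geq1$, with equality only if $p_\sigma=p_0$.
  By nontriviality, $r>1$ and $\alpha>0$.

  Let $T$ be any feasible menu.
  Each $t\in T$ is nonnegative, so \eqref{eqn:dominate} gives
  \begin{equation} \label{eqn:contract}
    t\cdot p_\sigma\;\leq\; L(p_\sigma)\,(t\cdot p_0)\;\leq\; L(p_\sigma)\,G(p_0).
  \end{equation}
  Maximize over $t$, average over $\sigma$, and combine with the constraint of \eqref{prog:IA}:
  \[ G(p_0)+\kappa\;\leq\;\E G(p_S)\;\leq\; r\,G(p_0). \]
  Comparing the outer terms gives $G(p_0)\geq\alpha$.
  The left inequality then gives $\E G(p_S)\geq\alpha+\kappa$.

  The contracts in $T^*$ are nonnegative, and their values $\alpha\,p(\omega)/p_0(\omega)$ all equal $\alpha$ at $p=p_0$.
  So $G^*=\alpha L$ is a PPC at $p_0$, with $G^*(p_0)=\alpha$ and $\E G^*(p_S)=\alpha r=\alpha+\kappa$.
  Thus $T^*$ is feasible and meets the lower bound.
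\end{proof}

The remaining optimal menus can be read off from the equality case of \eqref{eqn:contract}.

\begin{corollary} \label{cor:all}
  In a nontrivial IA setting, a menu $T\subseteq\reals_{\geq0}^\Omega$ is optimal if and only if:
  \emph{(a)} $t\cdot p_0\leq\alpha$ for all $t\in T$; and
  \emph{(b)} for each $\sigma$, some $t\in T$ has $t\cdot p_0=\alpha$ and pays only on outcomes that maximize $p_\sigma(\omega)/p_0(\omega)$.
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:main}, $T$ is feasible and optimal exactly when $G(p_0)\leq\alpha$ and $\E G(p_S)=\alpha+\kappa=\alpha r$.
  The first condition is (a).
  Given (a), we have $t\cdot p_\sigma\leq L(p_\sigma)(t\cdot p_0)\leq\alpha L(p_\sigma)$ for all $t\in T$ and all $\sigma$.
  So the second condition holds exactly when, for each $\sigma$, some $t\in T$ makes both inequalities tight.
  This means that $t$ vanishes wherever \eqref{eqn:dominate} is strict and that $t\cdot p_0=\alpha$, which is (b).
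\end{proof}

\section{The General Problem} \label{sec:general}
In the general model of \citet{pw}, the agent follows the choice of contract with a hidden action $a$ from a finite set $A$, at cost $c_a$.
Given $a$ and $S=\sigma$, the outcome has distribution $p_{a,\sigma}$; let $p_a=\E p_{a,S}$.
A menu \emph{elicits} a plan $f:\Sigma\to A$ if buying the signal and playing $f(S)$ is optimal for the agent and yields nonnegative expected utility.

Take one vector variable $t_\sigma\in\reals_{\geq0}^\Omega$ for each $\sigma$, and abbreviate $U=\E[t_S\cdot p_{f(S),S}-c_{f(S)}]-\kappa$.
Consider the linear program
\begin{equation} \tag{LP} \label{prog:general}
\begin{aligned}
  \min\quad & \E[t_S\cdot p_{f(S),S}] \\
  \text{s.t.}\quad
  & t_\sigma\cdot p_{f(\sigma),\sigma}-c_{f(\sigma)}\geq t_{\sigma'}\cdot p_{a,\sigma}-c_a && \forall\,\sigma,\sigma'\in\Sigma,\ a\in A,\\
  & U\geq t_{\sigma'}\cdot p_a-c_a && \forall\,\sigma'\in\Sigma,\ a\in A,\\
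  & U\geq0 .
\end{aligned}
\end{equation}
Up to redundant variables and constraints, this is their Program (P6), which they reach through a program over convex functions and a larger linear program.
The usual revelation argument (cf.\ \citet{myerson}) gives it directly.

\begin{prop}[\citealp{pw}]
  A limited-liability menu eliciting $f$ exists if and only if \eqref{prog:general} is feasible.
  In that case, an optimal solution $\{t_\sigma:\sigma\in\Sigma\}$ is a cheapest such menu, and one can be found in polynomial time.
\end{prop}
\begin{proof}
  Under the menu $\{t_\sigma\}$, consider buying the signal and then choosing $t_S$ and $f(S)$.
  The three lines of constraints say that this is at least as good as every informed deviation, every uninformed deviation, and staying out.
  So each feasible point elicits $f$, with expected payment equal to the objective.
  Conversely, suppose a limited-liability menu $T$ elicits $f$, and let $t_\sigma$ be the contract chosen after $\sigma$.
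  All of the listed deviations are available under $T$, so these contracts form a feasible point with the same expected payment.
  Finally, the program has $|\Sigma||\Omega|$ nonnegative variables and $O(|A||\Sigma|^2)$ further constraints.
\end{proof}

\section{Future Work}
The proof of Theorem~\ref{thm:main} is short because the agent has a single alternative to research, summarized by the number $G(p_0)$.
When several signals or hidden actions are available, several incentive constraints compete.
It would be interesting to know in which of those settings a likelihood-ratio bound is still tight, so that a closed form can replace the linear program.

\begin{thebibliography}{12}

\bibitem[Alvim et~al.(2012)]{alvim2012}
M\'ario S. Alvim, Konstantinos Chatzikokolakis, Catuscia Palamidessi, and Geoffrey Smith. 2012.
Measuring information leakage using generalized gain functions.
In \emph{IEEE Computer Security Foundations Symposium (CSF)}.

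\bibitem[Alvim et~al.(2014)]{alvim2014}
M\'ario S. Alvim, Konstantinos Chatzikokolakis, Annabelle McIver, Carroll Morgan, Catuscia Palamidessi, and Geoffrey Smith. 2014.
Additive and multiplicative notions of leakage, and their capacities.
In \emph{IEEE Computer Security Foundations Symposium (CSF)}.

\bibitem[Chen and Yu(2021)]{chen}
Yiling Chen and Fang-Yi Yu. 2021.
Optimal scoring rule design under partial knowledge.
arXiv:2107.07420.

\bibitem[D\"utting et~al.(2019)]{dutting}
Paul D\"utting, Tim Roughgarden, and Inbal Talgam-Cohen. 2019.
Simple versus optimal contracts.
In \emph{ACM Conference on Economics and Computation (EC)}, 369--387.

\bibitem[Issa et~al.(2018)]{issa}
Ibrahim Issa, Aaron B. Wagner, and Sudeep Kamath. 2018.
An operational approach to information leakage.
arXiv:1807.07878.

\bibitem[Li et~al.(2022)]{li}
Yingkai Li, Jason D. Hartline, Liren Shan, and Yifan Wu. 2022.
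Optimization of scoring rules.
In \emph{ACM Conference on Economics and Computation (EC)}. Full version: arXiv:2007.02905.

\bibitem[Liu and Saona(2026)]{liu}
Ying Liu and Raimundo Saona. 2026.
Proper and optimal scoring rules for risk-averse agents.
arXiv:2611.30563.

\bibitem[Myerson(1982)]{myerson}
Roger B. Myerson. 1982.
Optimal coordination mechanisms in generalized principal--agent problems.
\emph{Journal of Mathematical Economics} 10, 67--81.

\bibitem[Papireddygari and Waggoner(2022)]{pw}
Maneesha Papireddygari and Bo Waggoner. 2022.
Contracts with information acquisition, via scoring rules.
arXiv:2204.01773.

\bibitem[Savage(1971)]{savage}
Leonard J. Savage. 1971.
Elicitation of personal probabilities and expectations.
\emph{Journal of the American Statistical Association} 66, 783--801.

\bibitem[Sharma et~al.(2025)]{sharma}
Salil Sharma, Elias Tsakas, and Mark Voorneveld. 2025.
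Procuring unverifiable information.
\emph{Mathematics of Operations Research}. doi:10.1287/moor.2022.0085.

\bibitem[Whitmeyer and Zhang(2022)]{whitmeyer}
Mark Whitmeyer and Kun Zhang. 2022.
Buying opinions.
arXiv:2202.05249.

\end{thebibliography}

\end{document}
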